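\documentclass[11pt,reqno]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\ini}{in}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Toric degeneration without straightening]{Toric Degeneration of
Schubert Varieties of $SL_{n}/B$ without Straightening Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dehy and Yu degenerated a class of Schubert varieties of $SL_n/B$ to the toric
varieties of distributive lattices. We give a short, self-contained proof of
their theorem, in any characteristic. Standard monomial theory is replaced by
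repeated division of a polynomial by one variable, together with a one-line
identity for polynomials in two vectors.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give an elementary proof of the theorem of Dehy
and Yu \cite[Theorems 6.1 and 6.3]{D-Y}. For a class of permutations $w$,
recalled in Definition~\ref{defn:adm}, it asserts that the Schubert variety
$S(w)$ degenerates flatly to a toric variety. More precisely, the ring of
sections of all the dominant line bundles on $S(w)$ degenerates to the ring of
a distributive lattice $\cW^w$. We prove this precise form, with the same
lattice.

The idea is as follows. Up to duality, $S(w)$ is parametrized by a linear space
of matrices, and sections become polynomials invariant under column operations.
Divide such a polynomial by the largest possible power of the bottom left
variable, set that variable to zero, and repeat. Invariance survives every
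step. Now an invariant of two columns has at least as large a degree in the
first as in the second. Applied along the way, this gives exactly the
inequalities saying that the monomial we have divided out is a product of
diagonals of minors. A comparison of dimensions finishes the proof.

Let us compare this with earlier work. The proof in \cite{D-Y} starts from the
standard monomial basis and the quadratic straightening relations, and verifies
the hypotheses of a theorem of Gonciulea and Lakshmibai \cite{G-L}. The latter
paper also treats Kempf varieties, which correspond to the $312$-avoiding
permutations \cite{P-S}. Lemma~\ref{lem:pattern} shows that the varieties of
Definition~\ref{defn:adm} are of this kind up to duality, so we claim no new
existence statement. Caldero \cite{C} obtained toric degenerations of all
Schubert varieties, using canonical bases and their string parametrizations.

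Closest to us is the sagbi approach of Kogan and Miller \cite{K-M} and of
Miller and Sturmfels \cite[Chapter~14]{M-S}; see also \cite{C-M} for Schubert
varieties. We take from it the family of rescaled minors and the combinatorics
of diagonal monomials. There the sagbi property is derived from straightening
relations, and it concerns the algebra generated by the Pl\"ucker coordinates.
To reach the ring of all sections one needs, in addition, the theorem that
these coordinates generate it. Here both facts come at once from
Propositions~\ref{prop:poly} and~\ref{prop:ineq}. The strategy of constraining
the leading monomial of an arbitrary invariant goes back at least to Richman's
work on vector invariants \cite{R}, and successive orders of vanishing are the
valuations used by Okounkov \cite{O}.

We use no Pl\"ucker relation, basis theorem, character formula or vanishing
theorem, and we do not assume that $S(w)$ is normal or that its sections extend
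to the flag variety. Apart from the Bruhat decomposition and the Pl\"ucker
embedding, we need two textbook facts about a smooth variety. A rational map
from it to a projective variety is defined outside a closed set of codimension
at least two, and a rational function regular outside such a set is regular.

Let $k$ be an algebraically closed field, $N=n+1$, $G=SL_N(k)$, and let $B$ be
the subgroup of upper triangular matrices. We view $G/B$ as the variety of
flags $F_1\subset\cdots\subset F_n$ in $k^N$, and put
$E_r=\langle e_1,\ldots,e_r\rangle$. The Weyl group $W$ permutes
$\{1,\ldots,N\}$ and is generated by the $s_i=(i,i+1)$. For $w\in W$, the
Schubert variety $S(w)$ is the closure of the $B$-orbit of the flag $wB$ given
by $F_j=\langle e_{w(1)},\ldots,e_{w(j)}\rangle$. The diagram automorphism
$\Theta:s_i\mapsto s_{N-i}$ satisfies $\Theta(w)(j)=N+1-w(N+1-j)$.

The line bundle $\cL_{\omega_i}$ is the pull-back of $\mathcal O(1)$ by
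$F\mapsto\bigwedge^iF_i$. It is generated by the Pl\"ucker coordinates
$p_\tau$, where $\tau=(r_1<\cdots<r_i)$ runs over the $i$-element subsets of
$\{1,\ldots,N\}$. We write a dominant weight as
$\lambda=\sum_j(\lambda_j-\lambda_{j+1})\omega_j$ with
$\lambda_1\geq\cdots\geq\lambda_n\geq\lambda_{n+1}=0$, and set
$$
R(w)=\bigoplus_{\lambda\ {\rm dominant}}H^0(S(w),\cL_\lambda).
$$
For a finite distributive lattice $H$, we denote by $k\{H\}$ its Hibi ring
\cite{H}. This is the quotient of $k[y_\tau\mid\tau\in H]$ by the binomials
$y_\tau y_\phi-y_{\tau\vee\phi}\,y_{\tau\wedge\phi}$.

Section~1 introduces the matrices and the lattice. Section~2 constructs the
degeneration under two conditions, which are established in Sections~3 and~4.
The theorem of Dehy and Yu is deduced in Section~5.

\section{Matrices and the distributive lattice}

Let $\cW^w$ be the set of all $\tau$ with $1\leq|\tau|\leq n$ such that
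$p_\tau$ is not identically zero on $S(w)$. Equivalently, $\tau$ is entrywise
at most the increasing rearrangement of $w(1),\ldots,w(|\tau|)$. This is the
set $\cW^w$ of \cite{D-Y}, where the letters are numbered from $0$.

\begin{defn}[{\cite[Definition 1.1]{D-Y}}]\label{defn:adm}
Put $s(a,b)=s_as_{a-1}\cdots s_b$ for $1\leq b\leq a\leq n$. We call $w$
\emph{admissible} if
$$
w=s(a_1,b_1)\cdots s(a_m,b_m),\qquad a_1<\cdots<a_m,\quad
b_1\geq\cdots\geq b_m.
$$
For such $w$ and $\phi,\tau\in\cW^w$, write $\phi\preceq_w\tau$ if
$|\phi|\leq|\tau|$ and, for each $c\leq|\phi|$, the $c$-th largest element of
$\phi$ is at most the $c$-th largest element of $\tau$.
\end{defn}

A permutation $w$ \emph{avoids} $231$ (resp.\ $312$) if no three letters of the
word $w(1),\ldots,w(N)$ appear in the order middle, largest, smallest (resp.\
largest, smallest, middle). The map $\Theta$ exchanges these two properties.

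\begin{lem}\label{lem:pattern}
An admissible element avoids $231$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Write $w=w's(a,b)$ with
$(a,b)=(a_m,b_m)$. Since $w'$ fixes every letter outside $[b,a]$, the word of
$w$ is
$$
1,\ldots,b-1,\quad a+1,\quad w'(b),\ldots,w'(a),\quad a+2,\ldots,N.
$$
The letters of the first and last groups belong to no inversion, hence to no
pattern $231$. Among the others, $a+1$ is both the first and the largest, so it
belongs to no such pattern either. The remaining letters form a subword of
$w'$.
\end{proof}

From now until the end of Section~4, we fix a permutation $v$ avoiding $312$,
and write $R=R(v)$ and $H=\cW^v$. Put $h_j=\max\{v(1),\ldots,v(j)\}$ and
$$
M=\{\,N\times n\text{ matrices }x=(x_{rj})\mid x_{rj}=0\text{ for }r>h_j\,\}.
$$
For $x\in M$ of rank $n$, let $\pi(x)$ be the flag whose $j$-th term is spanned
by the first $j$ columns. Its Pl\"ucker coordinates are the minors $p_\tau(x)$
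on the rows $\tau$ and the first $|\tau|$ columns. The next lemma is the known
description of $S(v)$ as a partition variety in the sense of Ding \cite{D}.

\begin{lem}\label{lem:image}
The image of $\pi$ is $S(v)$, and $H$ consists of the
$\tau=(r_1<\cdots<r_i)$, $1\leq i\leq n$, such that $r_j\leq h_j$ for all
$j\leq i$.
\end{lem}

\begin{proof}
The image is $\{F\mid F_j\subset E_{h_j}\text{ for all }j\}$. It is closed and
$B$-stable, contains $vB$, and is irreducible because $M$ is. It is therefore
$S(u)$ for some $u$ above $v$ in the Bruhat order. Suppose that $u\neq v$, and
let $j$ be the first position where they differ. Then $v(j)<u(j)\leq h_j$. In
the word of $v$, the letter $h_j$ occurs before position $j$ and the letter
$u(j)$ after it. Thus $h_j,v(j),u(j)$ is a pattern $312$, a contradiction.

If $r_j>h_j$ for some $j$, the first $j$ columns of the minor $p_\tau(x)$ are
supported on $j-1$ rows, so it vanishes on $M$. Otherwise it contains the
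diagonal monomial $x_{r_1,1}\cdots x_{r_i,i}$.
\end{proof}

Extend each $\tau\in H$ to an $n$-tuple by appending entries $\infty$, and order
these tuples entrywise. By Lemma~\ref{lem:image}, $H$ is closed under entrywise
maximum and minimum, so it is a distributive lattice. Put
$$
d_\tau=x_{r_1,1}\cdots x_{r_i,i},\qquad
A=k[d_\tau\mid\tau\in H]\subset k[M].
$$
The following description of $A$ is classical (compare \cite{H} and
\cite[Section~3]{K-M}).

\begin{lem}\label{lem:hibi}
A monomial $x^a=\prod x_{rj}^{a_{rj}}$ of $k[M]$ belongs to $A$ if and only if
\begin{equation}\label{eq:ineq}
\sum_{q\leq r}a_{q,j+1}\ \leq\ \sum_{q<r}a_{qj}
\qquad(1\leq r\leq N,\ 1\leq j<n).
\end{equation}
Moreover, $y_\tau\mapsto d_\tau$ defines an isomorphism $k\{H\}\to A$.
\end{lem}

\begin{proof}
The inequalities hold for each $d_\tau$, hence for their products. Conversely,
let $T_j$ be the weakly increasing sequence with $a_{rj}$ terms equal to $r$
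for each $r$, followed by terms $\infty$. By \eqref{eq:ineq}, if
$T_{j+1}(c)=r<\infty$ then $T_j(c)<r$. So each tuple
$\tau_c=(T_1(c),\ldots,T_n(c))$ other than $(\infty,\ldots,\infty)$ lies in
$H$, and $x^a$ is the product of the corresponding $d_{\tau_c}$.

We have $d_\tau d_\phi=d_{\tau\vee\phi}\,d_{\tau\wedge\phi}$, so $k\{H\}$ maps
onto $A$. Given a monomial of $k\{H\}$, apply the defining relation to its
first factor and each of the others in turn, keeping the meet in first place.
The first factor is then below all the others. By induction, $k\{H\}$ is
spanned by the monomials $y_{\tau_1}\cdots y_{\tau_m}$ with
$\tau_1\leq\cdots\leq\tau_m$. Their images are distinct monomials, since the
construction above recovers the chain from $\prod d_{\tau_c}$.
\end{proof}

Thus $A$ is the algebra of the lattice points of a rational polyhedral cone. In
particular it is a normal domain.

\section{A criterion for degeneration}

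We grade $k[M]$ by the degrees in the $n$ columns. A polynomial has degree
$\lambda$ if it is homogeneous of degree $\lambda_j$ in column $j$ for every
$j$. Both $p_\tau(x)$ and $d_\tau$ have degree $\omega_{|\tau|}$.

List the variables of $k[M]$ as $z_1,z_2,\ldots$, taking the rows \emph{from
bottom to top} and reading each row \emph{from left to right}. For $f\neq0$,
let $\ini(f)$ be the monomial $z_1^{c_1}z_2^{c_2}\cdots$ of $f$ for which
$(c_1,c_2,\ldots)$ is lexicographically smallest.

\begin{thm}\label{thm:criterion}
Suppose that
\begin{enumerate}
\item $R$ embeds in $k[M]$ as a graded algebra, with $p_\tau\mapsto p_\tau(x)$;
\item $\ini(f)\in A$ for every non-zero homogeneous $f$ in the image.
\end{enumerate}
Then the $p_\tau$ generate $R$, and there is a graded $k[t]$-algebra $\cR$,
free as a $k[t]$-module, with graded isomorphisms
$$
\cR[t^{-1}]\simeq R[t,t^{-1}],\qquad \cR/t\cR\simeq k\{H\}.
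$$
It defines a flat projective family over $\mathbb A^1$ whose fibers over
$t\neq0$ are isomorphic to $S(v)$, and whose fiber over $0$ is the normal toric
variety with multihomogeneous coordinate ring $k\{H\}$.
\end{thm}

\begin{proof}
Let $\sigma$ be the $k[t,t^{-1}]$-automorphism of $k[M][t,t^{-1}]$ given by
$x_{rj}\mapsto t^{(r-j)^2}x_{rj}$. By the rearrangement inequality, the diagonal
term of a minor receives a strictly smaller power of $t$ than any other term.
So for $\tau=(r_1<\cdots<r_i)\in H$,
$$
\tilde p_\tau:=t^{-\sum_j(r_j-j)^2}\,\sigma(p_\tau(x))\ \in\
d_\tau+t\,k[M][t].
$$
Let $\cR\subset k[M][t]$ be the $k[t]$-algebra generated by the
$\tilde p_\tau$, and let $R'\subset R$ be the $k$-algebra generated by the
$p_\tau$. Each $\cR_\lambda$ is finitely generated and torsion-free over
$k[t]$, hence free. Its rank is $\dim R'_\lambda$, because $\sigma$ maps
$R'[t,t^{-1}]$ onto $\cR[t^{-1}]$. Setting $t=0$ gives a surjection
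$\cR/t\cR\to A$. Therefore
$$
\dim A_\lambda\ \leq\ \dim(\cR/t\cR)_\lambda\ =\ \dim R'_\lambda\ \leq\
\dim R_\lambda\ \leq\ \dim A_\lambda .
$$
The last inequality follows from (2), since a finite-dimensional space of
polynomials has a basis with distinct initial monomials. Equality holds
throughout, so $R'=R$ and $\cR/t\cR\simeq A\simeq k\{H\}$.

The generators $\tilde p_\tau$ make $\cR$ the multihomogeneous coordinate ring
of a closed subscheme
$\cX\subset\mathbb A^1\times\prod_{i=1}^n\mathbb P(\bigwedge^ik^N)$. The rings
of its standard affine charts are degree zero parts of localizations of $\cR$.
They are torsion-free over $k[t]$, so $\cX$ is flat over $\mathbb A^1$. A fiber
over $t\neq0$ is $S(v)$ with its Pl\"ucker coordinates rescaled. The fiber over
$0$ has coordinate ring $A$. It is thus the closure of the image of a torus
under the monomial map $(d_\tau)$, and it is normal because $A$ is.
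\end{proof}

\section{Condition (1) of Theorem~\ref{thm:criterion}}

By a \emph{column operation} we mean the addition of a multiple of column $j$
to column $j+1$, for some $j<n$. These operations preserve $M$, since
$h_j\leq h_{j+1}$. We call a polynomial a \emph{semi-invariant} if it is
homogeneous in each column and unchanged by column operations.

\begin{prop}\label{prop:poly}
There is an embedding of graded algebras $R\to k[M]$ which sends $p_\tau$ to
$p_\tau(x)$ and every homogeneous element to a semi-invariant.
\end{prop}

\begin{proof}
Let $s\in R_\lambda$, and choose a monomial $m$ of degree $\lambda$ in the
$p_\tau$, $\tau\in H$. Then $s/m$ is a rational function on $S(v)$. As $\pi$ is
dominant, we may put
$$
f_s=m(x)\cdot\pi^*(s/m)\in k(M).
$$
This does not depend on $m$, because $\pi^*(m/m')=m(x)/m'(x)$. The map
$s\mapsto f_s$ is linear and injective on each $R_\lambda$, and it respects
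products. Neither a column operation nor the rescaling of a column changes
$\pi(x)$. So $f_s$, like $m(x)$, has degree $\lambda$ and is unchanged by
column operations.

It remains to see that $f_s$ is a polynomial. Since $S(v)$ is projective, $\pi$
extends to the complement of a closed subset of $M$ of codimension at least
two. At a point $x$ of this complement, choose $m$ so that it does not vanish
at the flag $\pi(x)$. The formula shows that $f_s$ is regular at $x$. Hence
$f_s$ is regular on $M$.
\end{proof}

\section{Condition (2) of Theorem~\ref{thm:criterion}}

The next lemma is the familiar fact that highest weights for $SL_2$ are
dominant.

\begin{lem}\label{lem:two}
Let $g(\xi,\eta)$ be a non-zero polynomial in two vectors $\xi,\eta\in k^r$,
and possibly in other variables. Suppose that it is homogeneous of degree
$\alpha$ in $\xi$ and of degree $\beta$ in $\eta$, and that
$g(\xi,\eta+t\xi)=g(\xi,\eta)$ for all $t$. Then $\beta\leq\alpha$.
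\end{lem}

\begin{proof}
Subtracting $t^{-1}$ times the first argument from the second gives
$$
g(\xi+t\eta,\eta)=g(\xi+t\eta,-t^{-1}\xi)=(-t)^{-\beta}g(\xi+t\eta,\xi).
$$
The left-hand side is a non-zero polynomial in $t$, while $g(\xi+t\eta,\xi)$
has degree at most $\alpha$ in $t$.
\end{proof}

\begin{prop}\label{prop:ineq}
If $f\in k[M]$ is a non-zero semi-invariant of dominant degree $\lambda$, then
$\ini(f)\in A$.
\end{prop}

\begin{proof}
Write $\ini(f)=x^a=z_1^{c_1}z_2^{c_2}\cdots$. Let $M_l\subset M$ be the
subspace $z_1=\cdots=z_l=0$, with $M_0=M$. In each row, the entries which
vanish identically on $M_l$ form an initial segment. Hence column operations
preserve $M_l$. Moreover $z_l$ is a semi-invariant on $M_{l-1}$, because all
the entries to its left vanish there.

Starting from $f_0=f$, put
$$
g_l=f_{l-1}/z_l^{c_l}\in k[M_{l-1}],\qquad f_l=g_l|_{M_l}.
$$
By the definition of $\ini(f)$, the power $z_l^{c_l}$ is the largest power of
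$z_l$ dividing $f_{l-1}$, and $g_l$ and $f_l$ contain the monomial
$\prod_{i>l}z_i^{c_i}$. Quotients and restrictions of semi-invariants are
semi-invariants, so every $g_l$ is a non-zero semi-invariant.

We now check \eqref{eq:ineq} for given $r$ and $j$. If $r>h_j$, the right-hand
side is $\lambda_j$, and the left-hand side is at most
$\lambda_{j+1}\leq\lambda_j$. If $r\leq h_j$, then $x_{rj}=z_l$ for some $l$.
On $M_{l-1}$, columns $j$ and $j+1$ both range over the whole of $E_r$. The
degrees of $g_l$ in these columns can be read from its monomial
$\prod_{i>l}z_i^{c_i}$. They are
$$
\alpha=\sum_{q<r}a_{qj}\qquad\text{and}\qquad\beta=\sum_{q\leq r}a_{q,j+1}.
$$
Lemma~\ref{lem:two} gives $\beta\leq\alpha$, which is \eqref{eq:ineq}. By
Lemma~\ref{lem:hibi}, $x^a\in A$.
\end{proof}

\section{Consequences}

\begin{thm}\label{thm:main}
Suppose that $w$ or $\Theta(w)$ is admissible or, more generally, that $w$
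avoids $231$ or $312$. Then there is a flat projective family over
$\mathbb A^1$ whose fibers over $t\neq0$ are isomorphic to $S(w)$ and whose
fiber over $0$ is a normal toric variety.

The family comes from a flat graded degeneration of $R(w)$ to the Hibi ring of
a distributive lattice structure on $\cW^w$. If $w$ is admissible, this lattice
can be taken to be $(\cW^w,\preceq_w)$. If $\Theta(w)$ is admissible, it can be
taken to be the one transported by $\Theta$ from
$(\cW^{\Theta(w)},\preceq_{\Theta(w)})$.
\end{thm}

\begin{proof}
If $w$ avoids $312$, take $v=w$. By Propositions~\ref{prop:poly}
and~\ref{prop:ineq}, Theorem~\ref{thm:criterion} applies.

If $w$ avoids $231$, take $v=\Theta(w)$. Equip $k^N$ with the bilinear form
$(e_r,e_q)=\delta_{r+q,N+1}$. The involution
$(F_i)_i\mapsto(F_{N-i}^{\perp})_i$ of $G/B$ is induced by an automorphism of
$G$ preserving $B$, and it sends $wB$ to $vB$. So it maps $S(w)$ onto $S(v)$.
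It exchanges $\cL_{\omega_i}$ with $\cL_{\omega_{N-i}}$, and $p_\tau$ with
$\pm p_{\tau^*}$, where
$$
\tau^*=\{N+1-r\mid 1\leq r\leq N,\ r\notin\tau\}.
$$
Thus $R(w)\simeq R(v)$, the map $\tau\mapsto\tau^*$ is the bijection
$\cW^w\to\cW^v$ induced by $\Theta$, and we are reduced to the first case. By
Lemma~\ref{lem:pattern}, these two cases cover the admissible elements and
their images under $\Theta$.

Finally, let $w$ be admissible. The relation $\phi\preceq_w\tau$ means that
$|\phi\cap(N-m,N]|\leq|\tau\cap(N-m,N]|$ for $1\leq m\leq N$. Since
$$
|\tau^*\cap[1,m]|=m-|\tau\cap(N-m,N]|,
$$
this is equivalent to $|\phi^*\cap[1,m]|\geq|\tau^*\cap[1,m]|$ for all such
$m$, that is, to $\phi^*\leq\tau^*$ in the lattice $\cW^{\Theta(w)}$ of
Section~1. So $\tau\mapsto\tau^*$ is an isomorphism of ordered sets, hence of
lattices. This proves the last two assertions.
\end{proof}

The line bundles degenerate together with the variety: the bundles
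$\mathcal O(1)$ of the $n$ projective factors are defined on the whole family
$\cX$, and restrict to the $\cL_{\omega_i}$ on the fibers over $t\neq 0$. We
also recover the extension given in \cite[Remark 6.4]{D-Y}.

\begin{cor}
Let $w=w_1\cdots w_m$, where the $w_i$ permute pairwise disjoint intervals of
$\{1,\ldots,N\}$ and each satisfies the hypothesis of Theorem~\ref{thm:main}.
Then $S(w)$ degenerates flatly to a normal toric variety.
\end{cor}

\begin{proof}
Let $P\supset B$ be the parabolic subgroup whose diagonal blocks are these
intervals and the remaining singletons. Then $P/B$ is the product of the flag
varieties of the blocks, and this identifies $S(w)\subset P/B$ with
$\prod_iS(w_i)$. Take the fiber product over $\mathbb A^1$ of the families
given by Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:main} covers every Schubert variety for $SL_3$. For $SL_4$ it
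leaves out the four permutations containing both patterns, namely $2413$,
$3142$, $3412$ and $4231$. These are the four exceptions listed in \cite{D-Y}.
Toric degenerations for them are provided by \cite{C}.
\end{rem}

\end{document}
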